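\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\f}{\mathfrak f}
\newcommand{\n}{\mathfrak n}
\newcommand{\PE}{\mathrm{PE}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ad}{\mathrm{ad}\,}

\begin{document}

\begin{center}
{\LARGE\bf The Heterotic BPS Spectrum\\[4pt] from Type I' D0-Branes}\\[14pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The BPS index of type I' string theory is computed for any number of
D0-branes and arbitrary positions of the sixteen D8-branes. The
calculation starts from the open string degrees of freedom, and assumes
neither heterotic duality nor an infrared orbifold description. The
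result is the second-quantized index of the nine-dimensional heterotic
string, so that the $Spin(32)/\Z_2$ lattice, the level matching
condition and the degeneracies of twenty-four oscillators are all
derived in type I'. As a limiting case we obtain the index of the
D0-D8-O8 quantum mechanics with fewer than eight D8-branes, to all
orders in the D0-brane number.
\end{abstract}

\section{Introduction}

The duality between type I' string theory and the heterotic string on a
circle \cite{pw} makes a very detailed prediction about D0-branes. A
heterotic string that winds $k$ times has an infinite tower of BPS
states, whose degeneracies are those of twenty-four free oscillators. In
type I' each of them must be a bound state of $k$ half D0-branes and
some fundamental strings, on an interval that contains sixteen D8-branes
and ends on two orientifold planes.

The charges and masses of these states are well understood. Following
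the analysis of the $SO(16)\times SO(16)$ background in \cite{ks},
Bergman, Gaberdiel and Lifschytz \cite{bgl} translated the heterotic BPS
spectrum into type I' language for a family of Wilson lines (see also
\cite{mnt}). They found that each mass is a sum of D0-brane and string
masses, and that the net winding has the sign required by supersymmetry.
The map between the two moduli spaces is known in general \cite{cv}. In
this approach, however, the list of states is taken from the heterotic
theory.

It is harder to find out from the D-branes which states exist. Bound
states of one and two half D0-branes were analyzed in \cite{bgs}. Hwang,
Kim, Kim and Park \cite{hkkp} gave a closed formula for the index of
D0-branes near one orientifold plane, which they verified for the first
few values of $k$. The related D-instanton integrals were matched with
heterotic amplitudes, again order by order, in \cite{billo}. For general
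$k$ the closest result is that of Gava, Morales, Narain and Thompson
\cite{gmnt}, who obtained the heterotic multiplicities for all charges
in the T-dual picture. Their argument rests on the conjecture
\cite{matrix} that the $O(k)$ gauge theory of type I D-strings flows to
a symmetric orbifold, which they supported by a formal scaling argument.
To our knowledge the index of the gauge theory itself has not been
evaluated for general $k$.

In this paper we evaluate it. We write the type I' index $Z$ as a sum
over the arrangements of the D0-branes along the interval, and prove
that
\begin{equation}
Z=\PE\Bigg[-\frac{1}{\prod_{a=1}^4(1-t_a)}
 \sum_{k\geq1}\sum_{n\in\Z}\sum_{P\in\Gamma^{16}}
 d\big(1+kn-\tfrac12P^2;t\big)\,p^kq^n\mu^P\Bigg].
\label{main}
\end{equation}
Here $\PE$ is the plethystic exponential, $\Gamma^{16}$ is the
$Spin(32)/\Z_2$ lattice, the $t_a$ are fugacities for spatial rotations,
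and $d(N_L;t)$ is the character of twenty-four bosonic oscillators at
level $N_L$. The right-hand side is the index of a gas of heterotic
strings. The identity holds for all $k$ and all D8-brane positions. It
implies the sign condition of \cite{bgl}, and the formula of \cite{hkkp}
for fewer than eight D8-branes to all orders. It also establishes, at
the level of the index, the prediction of \cite{bgl} that in these
backgrounds the only bound states without winding are those needed for
gauge enhancement.

The derivation uses two properties of $Z$. The first is cluster
decomposition, which restricts the poles of the single-particle index.
This idea is due to Okounkov \cite{ok}, and it was applied to D0-branes
on $\C^4$, without orientifolds, by Kool and Rennemo \cite{kr}. The
second is modular invariance, which appears when $Z$ is written as a sum
of residues \cite{beht}. The main work is to show that one and the same
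quantity has both properties. Together they determine all orders in $k$
from the first.

In section~2 we recall the heterotic spectrum, and in section~3 we set
up the type I' index. Section~4 contains the proof of (\ref{main}).
Section~5 applies it to bound states without winding and to gauge
enhancement, and section~6 contains our conclusions. Two technical steps
are carried out in the appendices.

\section{Review of the heterotic BPS spectrum}

Consider the $Spin(32)/\Z_2$ string on a circle of radius $R_h$ with
Wilson line $A$. A BPS state with winding number $k>0$, momentum number
$-n$ and gauge charge $P\in\Gamma^{16}$ has left-moving level and mass
\begin{equation}
N_L=1+kn-\tfrac12P^2,\qquad
R_hM=\Big|\,n+A\cdot P+k\Big(\frac{A^2}{2}+\frac{R_h^2}{\alpha'_h}\Big)\Big|.
\label{het}
\end{equation}
We weight this state by $p^kq^n\mu^P$. We also include a rotation
$t={\rm diag}(t_1,\dots,t_4)$ of the eight non-compact directions
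$\C^4$. It preserves a supercharge provided that
\begin{equation}
t_1t_2t_3t_4=1 .
\label{cy}
\end{equation}
The left-moving oscillators are counted by
\begin{equation}
\sum_{N_L\geq0}d(N_L;t)\,q^{N_L}
=\prod_{j\geq1}\frac{1}{(1-q^j)^{16}\prod_a(1-t_aq^j)(1-t_a^{-1}q^j)} ,
\end{equation}
and we set $d=0$ for $N_L<0$. The right-moving ground states contribute
$\sum_a(t_a+t_a^{-1})-2-\sum_{a<b}t_at_b=-\prod_a(1-t_a)$, and the
centre of mass contributes $\prod_a(1-t_a)^{-2}$. The multi-particle
index $Z^h=\sum_kp^kZ^h_k$ is therefore the right-hand side of
(\ref{main}), where
$\PE[f]=\exp\sum_{j\geq1}f(p^j,q^j,t^j,\mu^j)/j$.

Let $q=e^{2\pi i\tau}$, $\mu_i=e^{2\pi iv_i}$ and
$t_a=e^{2\pi i\epsilon_a}$ with $\sum_a\epsilon_a=0$. For the
half-periods $\omega=0,\frac12,\frac{1+\tau}2,\frac\tau2$ we write
$\vartheta_\omega=\vartheta_1,\vartheta_2,\vartheta_3,\vartheta_4$. Then
\begin{equation}
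Z^h_1=\sum_\omega h_\omega,\qquad
h_\omega=-\frac{\prod_{i=1}^{16}\vartheta_\omega(v_i)}
 {2\,\eta^{12}\prod_a\vartheta_1(\epsilon_a)} ,
\label{Z1}
\end{equation}
and the higher terms are given by Hecke transforms \cite{dmvv},
\begin{equation}
\log Z^h=\sum_{j,l\geq1}\frac{p^{jl}}{jl}\sum_{b\ {\rm mod}\ l}
 Z^h_1\Big(\frac{j\tau+b}{l},j\epsilon,jv\Big).
\label{hecke}
\end{equation}
It follows that $Z^h_k$ transforms like $(Z^h_1)^k$ under $SL(2,\Z)$,
and under shifts of the $\epsilon_a$ by periods that sum to zero. Its
poles lie on \emph{torsion divisors}
\begin{equation}
\ell(\epsilon)=\alpha+\beta\tau,\qquad \alpha,\beta\in\mathbb Q ,
\label{torsion}
\end{equation}
where $\ell$ is a non-zero linear form with integer coefficients.

\section{The type I' index}

We measure masses in units of a closed string of unit winding, and label
a point of the interval by the mass $y$ of a string that joins it to the
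left orientifold plane. Thus $0\leq y\leq\frac12$. If the D8-branes are
at $y=A_i$, a D0-brane has mass
\begin{equation}
m(y)=m(0)+8y-\sum_{i}\max(y-A_i,0),
\label{mass}
\end{equation}
whose slope is the local R-R 8-brane charge \cite{pw,bgl}.

An \emph{arrangement} $c=(k_L;n_1,\dots,n_s;k_R)$ consists of $k_L$ and
$k_R$ half D0-branes on the two planes, and stacks of $n_j\geq1$
D0-branes at points $0<y_1<\dots<y_s<\frac12$. Including the images, the
Chan-Paton space is $W=\bigoplus_{y\in\R/\Z}W_y$. It has dimension
$k=k_L+2\sum n_j+k_R$, and a symmetric form that pairs $W_y$ with
$W_{-y}$. The complexified gauge group is
\begin{equation}
G=O(k_L)\times GL(n_1)\times\dots\times GL(n_s)\times O(k_R).
\end{equation}
We denote by $\g_\ell$ and $\p_\ell$ the antisymmetric and symmetric
endomorphisms of $W$ that map each $W_y$ to $W_{y+\ell}$. In particular
$\g=\g_0$ is the Lie algebra of $G$. The open string ground states are
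those of \cite{bgs}, or equivalently the Fourier modes of the D-string
fields of \cite{gmnt}. All characters below include $(-1)^F$.

\subsection{Coincident D0-branes}

The D0-D0 strings of zero length give four complex matrices
$X=(X_a)\in V=\p_0\otimes\C^4$ and three Fermi multiplets
$\lambda=(\lambda_a)\in\f=\g\otimes\C^3$. The holomorphic wave functions
and the supercharge are
\begin{equation}
C=\C[X,\lambda]\otimes\det\g,\qquad
Q=\sum_{(abc)}\tr\Big([X_b,X_c]\frac{\partial}{\partial\lambda_a}
 +\lambda_a[X_a,X_4]\Big),
\label{Q}
\end{equation}
where $(abc)$ runs over the cyclic permutations of $(123)$. The Jacobi
identity gives $Q^2=0$. The vacuum $\det\g$ has fermion number
$\dim\g+k$; we shall see that this choice is consistent with cluster
decomposition. Let $H$ be the cohomology of $Q$. The entries of all six
commutators $[X_a,X_b]$ are of the form $\{Q,\lambda\}$ or
$\{Q,\partial_\lambda\}$, so they annihilate $H$.

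It is useful to relax (\ref{cy}) for a moment. With
$\delta=(t_1t_2t_3t_4)^{1/2}$ we assign the weights
\begin{equation}
X_a:\ t_a,\qquad \lambda_a:\ t_bt_c/\delta,\qquad
\text{vacuum}:\ (t_4/\delta)^{\dim\g}.
\label{weights}
\end{equation}
Then $Q$ has weight $\delta$, and $H$ is graded by all four $t_a$.

Let $U$ be a finite-dimensional representation of $G$. The
$G$-invariant polynomials on $V$ are generated by traces of words
\cite{procesi}, and these vanish on commuting nilpotent matrices. Hence
$(H\otimes U)^G$ is finitely generated over the ring of polynomials in
$\tr X_a^j$, $j\leq k$. A finite free resolution shows that its
character has the form
\begin{equation}
\frac{\text{Laurent polynomial}}{\prod_a\prod_{j=1}^k(1-t_a^j)} ,
\label{rational}
\end{equation}
and so it can be restricted to $\delta=1$. The same is true for any
finitely generated equivariant module supported on commuting matrices,
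and these characters are additive in exact sequences.

For $\delta=1$ the character of $(H\otimes U)^G$ is symmetric in the
four $t_a$. Indeed, the fermionic Fock space in (\ref{Q}) is the spinor
module of $\g\otimes\Lambda^2\C^4$, and $Q$ is Clifford multiplication
by $\sum_{a<b}[X_a,X_b]\,e_a\wedge e_b$, which is $SL(4)$ invariant.

\subsection{Stretched strings and string creation}

Only one orientation of a stretched string is supersymmetric \cite{bgl}.
These strings are T-dual to the left-moving modes on the D-strings. The
D0-D0 strings of length $\ell>0$ carry a factor $q^\ell$ and span
\begin{equation}
L_\ell=\big(\p_\ell\otimes\Lambda^{\rm odd}[\psi]\big)\oplus
       \big(\g_\ell\otimes\Lambda^{\rm even}[\psi]\big),
\label{L}
\end{equation}
where the four anticommuting variables $\psi_a$ have weights $t_a^{-1}$.
The first summand describes eight bosons and the second eight fermions.
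Their Fock space is the graded symmetric algebra $\Sym L$ of
$L=\bigoplus_{\ell>0}L_\ell$.

The D0-D8 strings are fermions. With $\chi=\sum_i(\mu_i+\mu_i^{-1})$,
their Fock space $\mathcal F$ is the tensor product of the following
factors, one for each stack:
\begin{align}
y=0:&\quad \Big(pq\prod_i\mu_i^{-1/2}\Big)^{k_L}
 \Lambda\Big[W_0\Big(\sum_i\mu_i+\chi\sum_{j\geq1}q^j\Big)\Big],\nonumber\\
0<y<\tfrac12:&\quad (p^2q^{2-8y})^{\dim W_y}(\det W_y)^{-8}\,
 \Lambda\Big[\chi\sum_{j\geq0}\big(q^{j+y}W_y+q^{j+1-y}W_{-y}\big)\Big],
 \label{F}\\
y=\tfrac12:&\quad (p/q)^{k_R}\,
 \Lambda\Big[W_{1/2}\,\chi\sum_{j\geq0}q^{j+1/2}\Big].\nonumber
\end{align}
The prefactors are fixed by the mass and Chern-Simons charge of the
D0-branes. To see this, put
\begin{equation}
\mu_i=q^{A_i},\qquad pq\prod_i\mu_i^{-1/2}=q^{m(0)/2}.
\label{physical}
\end{equation}
For $y<A_i$ the modes $q^y\mu_i^{-1}W_y$ have negative energy, and they
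are filled in the ground state. This changes the bulk prefactor into
$q^{m(y)\dim W_y}(\det W_y)^{m'(y)}$. Gauss' law then requires $|m'(y)|$
net strings on each D0-brane, and the jump of $m'$ at $y=A_i$ is the
string creation effect \cite{creation,bgs}. The prefactor on the right
plane is $q^{k_Rm(1/2)/2}$. The power of $q$ in any state is therefore
\begin{equation}
(\text{mass of the D0-branes})+(\text{total length of the strings}).
\label{energy}
\end{equation}
It also follows from (\ref{mass}) and (\ref{physical}) that
$\log p/\log q=\frac12A^2+\int_0^{1/2}m\,dy$. Thus $p^kq^n\mu^P$
reproduces the mass in (\ref{het}) when
$R_h^2/\alpha'_h=\int_0^{1/2}m\,dy$, which is the known map of moduli
\cite{pw,cv}. Since (\ref{F}) does not involve the $A_i$ explicitly, we
can treat all backgrounds at once by keeping $p,q,\mu_i$ independent.

\subsection{The sum over positions}

Let $I(c)$ be the character of
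\begin{equation}
\big(H\otimes\Sym L\otimes\mathcal F\big)^G .
\label{space}
\end{equation}
It is a Laurent series in $q$ with coefficients of the form
(\ref{rational}). It does not depend on the $y_j$, because $q^{y_j}$
always accompanies the $U(1)$ charge of the $j$th stack; this is the
cancellation of forces. The positions range over an open simplex of
dimension $s$, which we count with its compactly supported Euler
characteristic. The type I' index is then
\begin{equation}
Z=\sum_{k\geq0}p^kZ_k=\sum_c(-1)^sI(c)\qquad(\delta=1).
\label{Z}
\end{equation}
We take (\ref{Z}) as the definition. It is the physically correct one
because, as we show in section~4.2, it reproduces the localization
formula for the elliptic genus of the T-dual D-strings. Strings that do
not end on D0-branes belong to the perturbative sector $k=0$, which is
omitted on both sides of (\ref{main}).

\section{Derivation of the heterotic spectrum}

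\subsection{Cluster decomposition}

We first show that
\begin{equation}
Z=\PE\Big[\frac{f}{\prod_a(1-t_a)}\Big],
\label{cluster}
\end{equation}
where the coefficient of each $p^kq^n\mu^P$ in $f$ is a \emph{Laurent
polynomial} in the $t_a$.

Let us replace the interior of the interval by $K$ fixed sites, which
may be empty, and keep the four $t_a$ independent. The resulting index
is
\begin{equation}
Z^{(K)}=\sum_c\binom Ks I(c).
\end{equation}
Each coefficient of $\PE^{-1}Z^{(K)}$ is a polynomial in $K$, and
$Z=Z^{(-1)}$. A pole that is absent for all $K\geq0$ is therefore absent
in $\PE^{-1}Z$.

The operator $\mathrm d=\sum_a\psi_a\ad X_a$ acts on (\ref{L}), and we
extend it to $\Sym L$ as a derivation. It squares to zero on
(\ref{space}), since the commutators annihilate $H$. It preserves all
weights, so we may replace (\ref{space}) by its $\mathrm d$-cohomology.
Let $M_k$ be the direct sum of these cohomologies over all ways of
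distributing a total of $k$ half D0-branes among the planes and the $K$
sites. It is a module over the symmetric polynomials in the eigenvalues
$x_1,\dots,x_k$ of $X_4$. Its degrees in $q,t_1,t_2,t_3$ are bounded
below, and it is finitely generated when these degrees are fixed.

Divide the eigenvalues into two sets $x'$ and $x''$, of sizes $k'$ and
$k''$. We claim that where the two sets are disjoint there is an
isomorphism
\begin{equation}
M_k\cong M_{k'}\otimes M_{k''},
\label{fact}
\end{equation}
which preserves all gradings, and is associative and graded commutative.

On this locus $W=W'\oplus W''$ splits orthogonally into generalized
eigenspaces of $X_4$. We can fix the gauge so that $X_4$ is block
diagonal, which leaves the group $G'\times G''$. The operator $\ad X_4$
is invertible on the off-diagonal blocks, which we mark by a superscript
$o$.

Consider first the complex $C$. Let $w$ be the degree in
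$X^o_1,X^o_2,X^o_3$ plus the number of empty $\lambda^o$ modes. The two
diagonal supercharges and the term
$Q_0=\sum_a\tr\,\lambda^o_a[X^o_a,X_4]$ preserve $w$, and all other
terms of $Q$ raise it by two. Now $Q_0$ is a Koszul differential, which
is exact for $w>0$. Since $w$ is bounded in each degree, the projection
onto $w=0$ induces an isomorphism in cohomology.

The $w=0$ part is $C'\otimes C''$ times a line, which consists of
$\det\g^o$ and the three filled sets of $\lambda^o$ modes. By the trace
form this line is $(\det\g^o)^{\otimes4}$. It is bosonic and gauge
invariant, and it has a canonical generator, the fourth power of an
orthonormal volume element. By (\ref{weights}) its weight is
$t_4^{-\dim\g^o}$. We map the generator to the inverse of the
determinant of $\ad X_4$ on the off-diagonal block, which has the same
weight.

The signs can be checked for each stack separately, since $C$ is a
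tensor product over stacks. For three blocks the determinant is a
product over pairs, and reordering four copies of a determinant line
produces no sign; this gives associativity. For a bulk stack the
determinant is $\prod(x'-x'')(x''-x')$, which is symmetric in the two
blocks. For a stack on a plane it is $\prod(x'-x'')$, which changes by
$(-1)^{k'k''}$ under the exchange. This is the sign required by the term
$k$ in the fermion number of the vacuum.

Next, the $X^o$ act as zero on the $Q$-cohomology, so the complex $L$
splits as $L'\oplus L''\oplus L^o$. The last summand is contracted by
$(\ad X_4)^{-1}\partial/\partial\psi_4$, and hence $\Sym L^o$ can be
replaced by its vacuum. Finally $\mathcal F=\mathcal F'\otimes\mathcal
F''$ by (\ref{F}). This establishes (\ref{fact}).

By the lemma of appendix~A, it follows that $(1-t_4)\PE^{-1}Z^{(K)}$,
expanded in $t_1,t_2,t_3$, has coefficients that are Laurent polynomials
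in $t_4^{1/2}$. In view of (\ref{rational}), its only denominators are
then $1-t_a^j$ with $a\leq3$. We now set $K=-1$ and $\delta=1$. The
result is symmetric in the four $t_a$, so only the simple poles at
$t_a=1$ can occur in $\PE^{-1}Z$. This proves (\ref{cluster}).

\subsection{Modular invariance}

Next we write $I(c)$ as an integral, using the Weyl formula on each
component of $G$. The position $y$ and the holonomy eigenvalue $\zeta$
of a D0-brane combine into $z=q^y\zeta=e^{2\pi iu}$. The eigenvalues on
$W$ are then $\pm u_1,\dots,\pm u_r$ together with a set $S$ of distinct
half-periods, where $k=2r+|S|$ (compare \cite{kklpv}). For a single
orthogonal group the measure is
$(2^{r+|S|}r!)^{-1}\prod(1-\alpha)$, where $\alpha$ runs over the
eigenvalues on $\g$ other than those of the $r$ Cartan generators.

Multiplying the measure by the characters of (\ref{Q}), $\Sym L$ and
(\ref{F}), and using
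$\vartheta_1(u)=iq^{1/8}z^{-1/2}\prod_{j\geq1}(1-q^j)(1-zq^{j-1})(1-q^j/z)$,
we find the integrand $p^k\Omega_S$, where
\begin{equation}
\Omega_S=\prod_{\omega\in S}h_\omega
 \prod_{\{\omega,\omega'\}\subset S}\gamma_{\omega+\omega'}
 \prod_{i=1}^r\Big[h(u_i)\prod_{\omega\in S}g(u_i+\omega)\Big]
 \prod_{i<j}g(u_i\pm u_j).
\label{Omega}
\end{equation}
Here $h_\omega$ is given by (\ref{Z1}), a sign $\pm$ denotes a product
over both choices, and
\begin{align}
g(u)&=\frac{\vartheta_1(u)^2\prod_{a<b\leq4}\vartheta_1(u+\epsilon_a+\epsilon_b)}
 {\prod_a\vartheta_1(u\pm\epsilon_a)},\qquad
\gamma_\omega=\frac{\vartheta_\omega(0)\prod_{a<b\leq3}
 \vartheta_\omega(\epsilon_a+\epsilon_b)}{\prod_a\vartheta_\omega(\epsilon_a)},
 \nonumber\\
h(u)&=-i\,\frac{\prod_{a<b\leq3}\vartheta_1(\epsilon_a+\epsilon_b)\,
 \prod_{i=1}^{16}\vartheta_1(u\pm v_i)}
 {\eta^{21}\prod_a\vartheta_1(\epsilon_a)\,\vartheta_1(2u\pm\epsilon_a)} .
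\end{align}
The same function arises for every arrangement, and only the way in
which it is expanded changes. For example, a pair of zero-length strings
with eigenvalues $\alpha^{\pm1}$ gives
\begin{equation}
t_4^2\,\frac{(1-\alpha^{\pm1})\prod_{a<b\leq3}(1-t_at_b\alpha^{\pm1})}
 {\prod_a(1-t_a\alpha^{\pm1})}
=\frac{(1-\alpha)^2\prod_{a<b\leq4}(1-t_at_b\alpha)}
 {\prod_a(1-t_a^{\pm1}\alpha)} ,
\end{equation}
and the right-hand side is the contribution of one stretched string in
(\ref{L}).

The functions $g$ and $h$ are elliptic in $u$; for $h$ this uses the
fact that there are sixteen D8-branes. Furthermore
\begin{equation}
\sum_{a<b\leq3}(\epsilon_a+\epsilon_b)^2
=\tfrac12\sum_{a<b\leq4}(\epsilon_a+\epsilon_b)^2=\sum_a\epsilon_a^2 .
\end{equation}
The standard transformation rules then show that $g$ and $\gamma_\omega$
acquire no factors under $SL(2,\Z)$ or under shifts of $\epsilon$. The
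$h_\omega$ transform like $Z^h_1$, and $h$ transforms like $(Z^h_1)^2$
with one additional unit of modular weight. In each case $SL(2,\Z)$ also
permutes the half-periods. There are no further phases, since
$\vartheta_1$ has the multiplier of $\eta^3$, so that $h_\omega$ and $h$
have those of $\eta^{24}$ and $\eta^{48}$. Thus $\Omega_S\,d^ru$
transforms like $(Z^h_1)^k$.

The hyperplanes $y_i\pm y_j\in\Z$ and $2y_i\in\Z$ cut the torus
$\R^r/\Z^r$ into open cells. Each cell belongs to an arrangement with $s$
equal to its dimension, and we use the same letter $c$ for it. If the
orthogonal factors contribute $r_L$ and $r_R$ integration variables, an
arrangement has $2^{\sum n_j}r!/(r_L!\,r_R!\prod n_j!)$ cells. Hence
\begin{equation}
Z_k=\sum_S\frac1{2^rr!}\sum_{\text{cells }c}(-1)^{\dim c}I_S(c),
\label{cells}
\end{equation}
where $I_S(c)$ is the torus integral of $\Omega_S$ for that cell,
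regulated as in section~3.1.

In appendix~B we show that
\begin{equation}
\sum_c(-1)^{\dim c}I_S(c)=\sum_{u_*}{\rm Res}_{u_*}\Omega_S .
\label{res}
\end{equation}
The sum runs over the finitely many points of $(\C/(\Z+\tau\Z))^r$ at
which $r$ independent denominators of (\ref{Omega}) vanish. Each
coordinate of such a point is a half-period plus half an integral linear
form in $\epsilon$. The residue has the following properties. After the
vanishing denominators are removed from $\Omega_S$, it is a finite
linear combination of derivatives at $u_*$. It depends only on the part
of $\Omega_S$ that is homogeneous of degree $-r$ in $u-u_*$. Its
coefficients depend only on which weights of the matrices vanish at
$u_*$, and on a fixed generic vector $\xi\in\R^r$.

If the charges of the vanishing denominators lie in an open half-space,
${\rm Res}_{u_*}$ is the Jeffrey-Kirwan residue. Then (\ref{cells}) and
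(\ref{res}) are the formula of \cite{beht} for the elliptic genus of the
$O(k)$ theory, with definite signs for the sectors $S$. For large $k$
the half-space condition fails at some points, because $X_1X_2X_3X_4$ is
neutral. At these points the residue is determined by the commutator
couplings in (\ref{Q}).

A modular transformation or a shift of $\epsilon$ permutes the pairs
$(S,u_*)$, and preserves the vanishing weights up to a relabelling of
$S$. We conclude that $Z_k$ is the $q$-expansion of a meromorphic
function which transforms like $(Z^h_1)^k$, and whose poles lie on
torsion divisors (\ref{torsion}).

\subsection{Induction on the D0-brane number}

For $k=1$ we have $r=0$, and (\ref{cells}) gives
$Z_1=\sum_\omega h_\omega=Z^h_1$. Let $k\geq2$, and suppose that
$Z_j=Z^h_j$ for all $j<k$. Then $Z_k-Z^h_k$ is the coefficient of $p^k$
in $\PE^{-1}Z-\PE^{-1}Z^h$. By (\ref{cluster}), each term in the
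$q$-expansion of
\begin{equation}
\Delta=(Z_k-Z^h_k)\prod_a\vartheta_1(\epsilon_a)
\end{equation}
is a Laurent polynomial in the $t_a$.

It follows that $\Delta$ has no pole on a divisor (\ref{torsion}) with
$\beta=0$. Indeed, near a generic real point of this divisor
$(\ell(\epsilon)-\alpha)^j\Delta$ is holomorphic for some $j$ and for
small $q\neq0$, and each coefficient of its $q$-expansion vanishes there
to order $j$. But every torsion divisor is mapped by $SL(2,\Z)$ to one
with $\beta=0$, and $\Delta$ is modular covariant. Thus $\Delta$ is an
entire function of $\epsilon$.

Under shifts of $\epsilon$, the function $\Delta$ transforms like
$\prod_a\vartheta_1(\epsilon_a)^{1-k}$. The product
$\Delta\prod_a\vartheta_1(\epsilon_a)^{k-1}$ is therefore a holomorphic
function on a compact torus, and so it is independent of $\epsilon$.
Since $k\geq2$, it vanishes at $\epsilon_1=0$. Hence $\Delta=0$, which
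completes the proof of (\ref{main}).

\section{Bound states and gauge enhancement}

The function $m(y)$ is concave, so (\ref{energy}) is at least
$\frac k2\min\big(m(0),m(\frac12)\big)$. This bound is linear in $k$,
and it is therefore inherited by $\PE^{-1}Z$. By (\ref{main}) it holds
for every heterotic BPS charge, whatever the positions of the D8-branes.

Let us specialize to the backgrounds $A=(0^{8-N},(\frac12)^{8+N})$ of
\cite{bgl}, with $1\leq N\leq8$. Then $m(y)=m(0)+Ny$. We set
\begin{equation}
\mu_i=q^{A_i}\hat\mu_i,\qquad
\hat p=pq\prod_{i>8-N}\mu_i^{-1/2}.
\end{equation}
At fixed $\hat p$ and $\hat\mu$, the power of $q$ in $p^kq^n\mu^P$ is
\begin{equation}
-w_{I'}=n+A\cdot P+k(1+N/4),
\label{w}
\end{equation}
where $w_{I'}$ is the type I' winding number of \cite{bgl}. The bound
above is their condition $w_{I'}\leq0$, which now follows without any
case analysis.

We can thus take $q\to0$. On the left of (\ref{main}) this removes all
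strings of positive length and all D0-branes away from $y=0$. What
remains is the index $Z_{\rm QM}$ of the $O(k)$ quantum mechanics with
$8-N$ D8-branes, summed over $k$. In the same limit (\ref{res}) becomes
the residue sum for this quantum mechanics.

On the right only the states with $w_{I'}=0$ remain. By (\ref{het}) and
(\ref{w}) they satisfy
\begin{equation}
N_L+\tfrac12(P+kA)^2+\tfrac18Nk^2=1 .
\label{zero}
\end{equation}
There are no solutions with $k\geq3$. For $k=1$ we have
$(P+A)^2\geq(8-N)/4$, with equality when the last $8+N$ entries of $P$
are $-\frac12$ and the others are $\pm\frac12$. These vectors form one
chiral spinor of $SO(16-2N)$, or a singlet if $N=8$. For $k=2$ we need
$N\leq2$. If $N=2$ the only solution is $P=-2A$. If $N=1$ then
$P+2A=\pm e_i$, and $n$ in (\ref{w}) is an integer precisely for
$i\leq7$. We obtain
\begin{equation}
Z_{\rm QM}=\PE\Bigg[-\frac{\hat p\,\chi_{\rm spinor}(\hat\mu)
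 +\hat p^2\big(\delta_{N,2}+\delta_{N,1}\,\chi_{\bf14}(\hat\mu)\big)}
 {\prod_a(1-t_a)}\Bigg].
\label{QM}
\end{equation}
This is the formula of \cite{hkkp}, now to all orders in $\hat p$. The
states in (\ref{QM}) are vector multiplets of mass $km(0)/2$. When
$m(0)=0$ they and their antiparticles enhance $SO(16-2N)\times U(1)$ to
$E_{9-N}$. The single-particle index vanishes for all $k\geq3$, and for
$k=2$ when $N\geq3$, as was predicted in \cite{bgl}.

As a check on the signs, consider $N=8$ and $k=2$. Let
$B_\pm=\prod_a(1\pm t_a)$ and $b=\sum_a(t_a-t_a^{-1})$. The reflections
in $O(2)$ contribute $(B_+-B_-)/(4B_-^2B_+)$. The rotations contribute
\begin{equation}
-\frac{b}{2B_-}\oint\frac{dx}{2\pi ix}\frac1{\prod_a(1-t_ax^{\pm1})}
=\frac1{2B_-}\sum_a\frac{t_a^2}{(1-t_a^2)\prod_{a'\neq a}(t_a-t_{a'})}
=\frac{B_+-B_-}{4B_-^2B_+},
\end{equation}
where the contour encloses $x=t_a$, and we have used
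$\prod_{a'\neq a}(1-t_at_{a'})=-t_ab$. The sum is
$\frac12\big(B_-^{-2}-(B_-B_+)^{-1}\big)$, which is the $\hat p^2$ term
of $\PE[-\hat p/B_-]$.

\section{Conclusions}

We have computed the index of D0-branes and open strings in type I' for
all charges and all D8-brane positions, and shown that it equals the
second-quantized heterotic index. The heterotic spectrum, which was the
input of \cite{bgl}, is thereby derived from the D-branes, together with
its degeneracies and $SU(4)$ spin content. In the T-dual picture, the
elliptic genus of the $O(k)$ D-string theory agrees with that of the
symmetric orbifold for every $k$, as was assumed in \cite{gmnt}.

The identity (\ref{main}) is an exact statement about the quantity
(\ref{Z}). Its physical interpretation relies on the usual premises that
excited open strings do not contribute to the index, and that $\PE^{-1}$
extracts the single-particle states. Like any index, it does not exclude
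further bound states that cancel in pairs. It also does not establish
the infrared equivalence of the gauge theory and the orbifold beyond the
BPS sector. It would be interesting to apply the same argument to the
nine-dimensional theories of reduced rank.

\appendix

\section{Poles of a factorizable sequence}

Let $M_k$ be $\Z_2$-graded modules over the symmetric polynomials in
$x_1,\dots,x_k$, graded so that each $x_i$ has weight $t$. We allow
further gradings, provided that each graded piece is finitely generated,
and that only finitely many products of pieces have a given $k$ and
total degree. Suppose that there are associative and graded commutative
isomorphisms (\ref{fact}). We show that each coefficient of
\begin{equation}
(1-t)\,\PE^{-1}\Big[1+\sum_{k\geq1}p^k\,{\rm ch}\,M_k\Big]
\label{lemma}
\end{equation}
is a Laurent polynomial in $t$. (Half-integral powers of $t$ make no
difference.) Without the further gradings this is Okounkov's lemma
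\cite[Lemma 5.3.4]{ok} for the affine line. We include a proof because
our modules are infinite sums. It borrows from chiral Koszul duality
\cite{fg}, and uses a quadratic twist of the kind considered in
\cite{kont}.

Fix the coefficient in question, and discard the graded pieces that
cannot contribute to it. For a finite set $I$, let $M_I$ be $M_{|I|}$
with scalars extended to $\C[x_i,\,i\in I]$. For $I=J\sqcup J'$ put
$R=\prod_{j\in J,\,j'\in J'}(x_j-x_{j'})^2$. The isomorphism
(\ref{fact}) is defined after inverting $R$. By finite generation, its
product with $R^\nu$ lifts to a map
\begin{equation}
M_I\to M_J\otimes M_{J'}
\label{comult}
\end{equation}
for large $\nu$. An identity that holds after inverting $R$ holds after
multiplying by a power of $R$. So for all sufficiently large $\nu$ the
maps (\ref{comult}) are compatible with relabelling, coassociative and
cocommutative. They preserve the weight if we multiply $M_I$ by
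$t^{\nu|I|^2}$.

We thus have a cocommutative coalgebra. Its Quillen complex $\mathcal L$
is the free graded Lie algebra on the $M_I$, $I\neq\emptyset$, with
reversed parity, and with the differential induced by (\ref{comult})
\cite{quillen}. Here products are taken over disjoint sets. The
enveloping algebra of $\mathcal L$ is the tensor algebra, and so the
Poincar\'e-Birkhoff-Witt theorem gives
\begin{equation}
\PE^{-1}\Big[1+\sum_kp^kt^{\nu k^2}{\rm ch}\,M_k\Big]
=-\sum_kp^k\,{\rm ch}\,H\big(\mathcal L_{\{1,\dots,k\}}\big)^{S_k}.
\label{pbw}
\end{equation}

Now fix $I=J\sqcup J'$ with both parts non-empty. For $I'\subset I$ the
maps $M_{I'}\to M_{I'\cap J}\otimes M_{I'\cap J'}$ define a morphism to
the tensor product of the coalgebras on the subsets of $J$ and of $J'$.
It is an isomorphism where $R\neq0$. By the K\"unneth formula, the
Quillen complex of a tensor product is quasi-isomorphic to the direct
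sum of the two Quillen complexes, and this sum has no component labelled
by $I$. Hence $H(\mathcal L_I)$ is supported where all the $x_i$ are
equal. It is therefore finitely generated over $\C[\sum_ix_i]$, and
(\ref{pbw}) has only the denominator $1-t$.

It remains to remove the twist. The only possible poles of (\ref{lemma})
are at roots of unity $\zeta$. Put $t=\zeta e^\varepsilon$, and let
$\nu$ be a multiple of the order of $\zeta$. The Laurent coefficients in
$\varepsilon$ of $(1-t)$ times (\ref{pbw}) are then polynomials in
$\nu$. The polar ones vanish for all large $\nu$, and hence also for
$\nu=0$.

\section{The sum over positions as a sum of residues}

In this appendix we derive (\ref{res}). We fix $S$, a generic vector
$\xi\in\R^r$, and generic $t_a$ with $|t_a|=1$ satisfying (\ref{cy}). We
work order by order in $q$. Each cell, lifted to $\R^r$, has a unique
vertex at which $\xi\cdot y$ is maximal, and we group the cells
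according to this vertex. The vertices are the points
$y\in\{0,\frac12\}^r$, where all D0-branes lie on the two planes. (They
are analogous to the holonomy saddles of \cite{hly}.) We consider one of
them, take it as the origin of $y$, and denote its data by
$G_0,V_0,C_0,H_0$.

\subsection{A regulated integrand}

An equivariant finite free resolution of $H_0$ over $\C[V_0]$ expresses
its character as
\begin{equation}
\frac{\Pi(z,t)}{\prod_j(1-c_jz^{\rho_j})} ,
\label{Pi}
\end{equation}
where the $c_jz^{\rho_j}$, with $c_j=\pm t_a$, are the weights of the
coordinates on $V_0$, and $\Pi$ is a Laurent polynomial. For $\delta=1$
this is the factor of $\Omega_S$ that comes from $C_0$. We define
$\hat\Omega$ by replacing that factor with (\ref{Pi}), evaluated at
$t_ae^{-\kappa}$ with $\kappa>0$. Let $\hat I(y)$ be the constant term
of $\hat\Omega$, when the $j$th denominator is expanded in $z^{\rho_j}$
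if $\rho_j\cdot y\geq0$, and in $z^{-\rho_j}$ otherwise.

If $y$ lies in a cell $c$ adjacent to the vertex, then
$\hat I(y)\to I_S(c)$ as $\kappa\to0$. To see this, note that the
denominators with $\rho_j\cdot y=0$ are those of the subspace
$V_c\subset V_0$. Together with $\Pi$ they give the character of
$\sum_i(-1)^i{\rm Tor}_i(H_0,\C[V_c])$. These modules are supported on
commuting matrices, so by (\ref{rational}) the limit exists, and it
depends only on their class in K-theory. This is the class of the
cohomology of $C_0$ restricted to $V_c$. On $V_c$ all commutators lie in
$\g_c$, so this cohomology is $H_c$ times the Fock space of the
remaining $\lambda$'s. We thus recover the regulated integral $I_S(c)$.

The cells that belong to our vertex correspond to the cones on which
$\xi\cdot y<0$, together with the origin. Let $\chi_c$ be the compactly
supported Euler characteristic. It equals $(-1)^j$ on an open cone of
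dimension $j$. If the hyperplane $\xi\cdot y=0$ cuts the cone, then
$\chi_c$ vanishes on the part with $\xi\cdot y\leq0$. The contribution of
the vertex is therefore the limit of
\begin{equation}
\int_{\xi\cdot y\leq0}\hat I(y)\,d\chi_c .
\label{euler}
\end{equation}

\subsection{Reduction to simple residues}

Let us make the $c_j$ in the denominator independent and generic, with
$|c_j|<1$. Denominators with linearly dependent charges then have no
common zero. By the Nullstellensatz, $\hat\Omega$ is a sum of fractions
with Laurent polynomial numerators and linearly independent $\rho_j$.
Since (\ref{euler}) is linear, we can treat these separately.

A function that is constant along lines transverse to $\xi\cdot y=0$
does not contribute to (\ref{euler}), because a closed half-line has
$\chi_c=0$. This disposes of the fractions with fewer than $r$
denominators. For the others, we write the expansion of the $j$th factor
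as
\begin{equation}
-\sum_{l<0}(c_jz^{\rho_j})^l
+\mathbf 1_{\rho_j\cdot y\geq0}\sum_{l\in\Z}(c_jz^{\rho_j})^l .
\end{equation}
By the same argument only the product of the second terms survives. It
is multiplied by $\chi_c$ of the closed pointed cone
$\{\rho_j\cdot y\geq0,\ \xi\cdot y\leq0\}$. This is zero unless the cone
is a point, that is, unless $\xi$ is a positive combination of the
$\rho_j$. In that case the constant term is $|\det\rho|^{-1}$ times the
sum of the numerator over the common zeros of the denominators. Thus
(\ref{euler}) is the sum of the simple Jeffrey-Kirwan residues of
$\hat\Omega$.

\subsection{Removing the regulator}

When the $c_j$ are restored and $\kappa\to0$, these poles cluster at the
points $u_*$ that lie over our vertex. Near one of them we put
$u=u_*-x/2\pi i$. Let $V_*$, $\f_*$ and $\g_*$ be the subspaces of
$\Sym^2W\otimes\C^4$, $\Lambda^2W\otimes\C^3$ and $\Lambda^2W$ whose
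weights vanish at $u_*$. Let $\n_*\subset\g_*$ be spanned by the
positive roots, for a fixed ordering. For each of these spaces, $e$ will
denote the product of the linear forms $\rho\cdot x$ over its charges.

On $V_*$ the D-term $D=\sum_a[X_a,X_a^\dagger]$ takes values in $\g_*$.
Its Cartan part defines the toric orbifold
\begin{equation}
Y_*=\Big\{X\in V_*:\ \sum_j\rho_j|X^{(j)}|^2=\xi\Big\}\Big/U(1)^r ,
\end{equation}
where the $X^{(j)}$ are the coordinates on $V_*$. The sum of the simple
residues near $u_*$ is the fixed point formula \cite{ab} for an
equivariant integral over $Y_*$. The integrand is the holomorphic germ
obtained from $\hat\Omega$ by removing the linear factors that vanish
near $u_*$ from its denominator. The overall phase rotation of $X$,
whose parameter is $\kappa$, has a compact fixed locus on $Y_*$. We may
therefore restore the $c_j$ while keeping $\kappa\neq0$. Since $Y_*$
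need not be compact, the limit $\kappa\to0$ requires an argument.

The germ contains two factors that have a restricted support. The first
is $\Pi$. It is the equivariant Chern character of the free resolution
of $H_0$, restricted to $V_*$ and twisted by the group element
$(u_*,t)$. It is therefore supported on commuting matrices. The second
is the factor $e(\n_*)$ of the measure, which is supported where the
$\n_*$ component $D_\n$ of $D$ vanishes, as in \cite{martin}. Their
product is supported on the commuting $X\in V_*$ with $D=\xi$.

This set is compact. Indeed, on $V_*$ each $X_a$ is conjugate to
$t_aX_a$, and so it is nilpotent. Commuting nilpotent matrices are
strictly upper triangular in a common orthonormal basis. In this basis
$\tr\big(D\,{\rm diag}(k,\dots,1)\big)\geq\sum_a|X_a|^2$, which bounds
$X$.

The integrand thus has a compactly supported representative. Its
integral is consequently regular at $\kappa=0$, and the value there
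depends only on the supported class at $\kappa=0$.

At $\kappa=0$ the supercharge is invariant, and the resolution of $H_0$
defines the same supported class as the complex $(C_0,Q)$. This is a
standard property of $\Z_2$-graded complexes (compare \cite{pv,ot}). A
Cartan-Eilenberg resolution shows that $C_0$ is homotopy equivalent to
the resolution of $H_0$, with additional terms in the differential that
lower the degree by two or more, and these terms can be scaled away.
Now $Q+Q^\dagger$, with the adjoint taken at fixed $X$, is Clifford
multiplication by
\begin{equation}
\sigma_a=[X_b,X_c]+[X_a,X_4]^\dagger,\qquad
|\sigma|^2=\sum_{a<b\leq4}\big|[X_a,X_b]\big|^2 .
\end{equation}
The class of $(C_0,Q)$ is therefore the pull-back by $\sigma$ of the
K-theory Thom class of $\f$. On $V_*$ the map $\sigma$ takes values in
$\f_*$. The Chern character is then the pull-back of the ordinary Thom
class of $\f_*$, multiplied by the holomorphic germ $\Pi/e(\f_*)$.

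The contribution of $u_*$ is thus
\begin{equation}
{\rm Res}_{u_*}\Omega_S=\int_{Y_*}\Theta_*\,\Phi_*(x),\qquad
\Phi_*(x)=\Omega_S\Big(u_*-\frac{x}{2\pi i}\Big)
 \frac{e(V_*)}{e(\f_*)\,e(\n_*)} .
\label{local}
\end{equation}
Here $\Theta_*$ is the pull-back of the Thom class of $\f_*\oplus\n_*$
by $(\sigma,D_\n)$, the germ $\Phi_*$ is holomorphic, and the $x_i$ are
interpreted as the first Chern classes of the $U(1)^r$ bundle over
$Y_*$. Summing over all vertices gives (\ref{res}).

The class $\Theta_*$ has compact support and a definite degree. Hence
(\ref{local}) selects one homogeneous Taylor component of $\Phi_*$, and
this corresponds to the part of $\Omega_S$ of degree $-r$. Both $Y_*$
and $\Theta_*$ are determined by $\xi$ and the vanishing weights.
Finally, if the charges of $V_*$ lie in an open half-space then $Y_*$ is
compact. We can then replace $\Theta_*$ by $e(\f_*)e(\n_*)$, and
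(\ref{local}) is the Jeffrey-Kirwan residue. These are the properties
used in section~4.2.

\end{document}
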